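\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithmicx,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{Finding Independent Transversals Without Lazy Updates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Graf and Haxell that, in a vertex-partitioned $r$-claw-free graph, one can find in polynomial time either an independent transversal or a set of vertex classes whose union has a small dominating set. Our algorithm applies three local operations until none is possible, and a single weighted count bounds the number of steps. The dominating set it finds is exactly the vertex set of a constellation, and the exponent of its running time is logarithmic in $r$.
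\end{abstract}

\section{Introduction}

Let $(V_1,\ldots,V_m)$ be a partition of the vertex set of a graph $G$ into nonempty {\it classes}. An independent set with exactly one vertex in each class is called an {\it independent transversal} (IT). Haxell~\cite{Hax95,Hax01} proved that an IT exists if every class has at least $2\Delta$ vertices, where $\Delta$ is the maximum degree of $G$, and Szab\'o and Tardos~\cite{ST} showed that $2\Delta$ cannot be lowered.

Haxell's result comes from a statement about domination. A set $D$ of vertices {\it dominates} a subgraph if each vertex of the subgraph has a neighbour in $D$. For a set $\cB$ of classes, $G_\cB$ denotes the graph whose vertices are those in the classes of $\cB$, and whose edges are the edges of $G$ joining two different classes of $\cB$.

\begin{definition}
A {\it constellation} for $\cB$ is an induced subgraph $K$ of $G_\cB$ in which every component is a star, consisting of a centre and at least one leaf, and in which the leaves together form an IT of $|\cB|-1$ of the classes in $\cB$.
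\end{definition}

Haxell's argument shows that if $G$ has no IT, then some $G_\cB$ is dominated by the vertices of a constellation for $\cB$, and hence by at most $2(|\cB|-1)$ vertices. The procedure underlying this argument is not known to run in polynomial time. Graf and Haxell~\cite{GH} obtained an efficient version, at the cost of an arbitrarily small loss in the constant. Call $G$ {\it $r$-claw-free} with respect to the partition if no vertex has $r$ pairwise nonadjacent neighbours lying in $r$ different classes.

\begin{theorem}[Graf and Haxell~\cite{GH}]\label{main}
There is an algorithm which, given $r\in\mathbb N$, $\epsilon>0$, and a graph $G$ that is $r$-claw-free with respect to a vertex partition $(V_1,\ldots,V_m)$, returns one of the following:
\begin{enumerate}
\item an IT of $G$;
\item a set $\cB$ of classes and a set $D\subseteq V(G)$ dominating $G_\cB$, such that $|D|<(2+\epsilon)(|\cB|-1)$, and such that $V(K)\subseteq D$ and $|D\setminus V(K)|<\epsilon(|\cB|-1)$ for a constellation $K$ for some $\cB_0\supseteq\cB$.
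\end{enumerate}
Its running time is polynomial in $n=|V(G)|$ when $r$ and $\epsilon$ are fixed.
\end{theorem}

The purpose of this paper is to give a short, self-contained proof of Theorem~\ref{main}. The proof yields a little more. In outcome (2) we always have $D=V(K)$, and for $\epsilon\le1$ the running time is $n^{O(\epsilon^{-1}\log(2r))}$, with an absolute implied constant. For comparison, the sample parameters in~\cite{GH}, which were not optimised, lead to an exponent of order $(r/\epsilon)^4\log(r/\epsilon)$.

The proof in~\cite{GH} extends Annamalai's algorithm~\cite{Ann} for matchings in bipartite hypergraphs. It relies on the {\it lazy updates} of Annamalai, Kalaitzis and Svensson~\cite{AKS}, in which a layer of an alternating tree is changed only when a fixed proportion of it can be changed at once. The same framework underlies the recent work of Hajebi and Haxell~\cite{HH} on reconfiguration of ITs. Buci\'c, He, Huang and Saranurak~\cite{BHHS} simplified part of Annamalai's argument, but under a considerably stronger hypothesis.

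Several of our ingredients come from this line of work. The stars, and the operation we call Swap, are those of Haxell~\cite{Hax95,Hax01}. Layers of logarithmic depth were used by Pol\'a\v cek and Svensson~\cite{PS}, and stopping at a layer that fails to grow is the mechanism of~\cite{Ann,GH}. Allowing a layer to draw on all earlier layers is a device from~\cite{AKS,DRZ}. To our knowledge, the new points are that a vertex entering a layer removes only the later stars that conflict with it, and that a weighted count of unused classes then measures progress. These make lazy updates unnecessary, along with the rebuilding of layers, the three auxiliary constants of~\cite{GH}, and the correction terms in the dominating set.

Section~\ref{over} explains the idea of the proof. The definitions and the algorithm are in Sections~\ref{prelims} and~\ref{algs}. We prove correctness in Section~\ref{analysis} and bound the running time in Section~\ref{sigs}. Sections~\ref{apps} and~\ref{concrem} contain two applications and some remarks.

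\section{Setup and Overview}\label{over}

Fix $r$, $\epsilon$, $G$ and the partition as in Theorem~\ref{main}. We first delete all edges inside classes. This changes neither the ITs nor the graphs $G_\cB$, it preserves $r$-claw-freeness, and a dominating set in the new graph is also one in the old.

A {\it partial independent transversal} (PIT) is an independent set with at most one vertex in each class. We use claw-freeness only in the following form:
\begin{equation}\label{claw}
\text{every vertex has at most $r-1$ neighbours in any PIT.}
\end{equation}
We write $A(v)$ for the class containing $v$, and $A(W)=\{A(v):v\in W\}$. The set of neighbours of $v$ in $M$ is $N_M(v)$, and $N_M(W)=\bigcup_{v\in W}N_M(v)$.

Suppose we want to extend a PIT $M$ to a class $R$ that it misses. A vertex $x\in R$ is kept out of $M$ by its neighbours in $M$. We therefore look for replacements for these neighbours in their own classes, then for replacements for the vertices keeping those out, and so on. We arrange the candidates in $O(\log m)$ layers, each holding at most one candidate from any class, and we give earlier layers priority over later ones.

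Adding a candidate to a layer uses up one class in that layer. By~\eqref{claw}, it creates fewer than $3r$ unused classes in each later layer. So the numbers of unused classes, read as digits in base $3r$, form a decreasing quantity of polynomial size. When the process is stuck, the unused classes of each layer are dominated by the stars up to that layer. As there are only $m$ classes, some layer is small compared with the union of its predecessors, and in that layer almost all classes are unused. This gives outcome (2).

\section{Preliminaries}\label{prelims}

Put
\[
k=\lfloor 4/\epsilon\rfloor+2\qquad\text{and}\qquad L=1+k\lceil\log_2m\rceil .
\]
Then $4/(k-1)<\epsilon$. Also $(1+1/k)^{L-1}\ge m$, since $(1+1/k)^k\ge2$.

\begin{definition}\label{state}
A {\it state} with {\it root} class $R$ is a sequence $(M,X_1,\ldots,X_L)$ of pairwise disjoint PITs such that
\begin{enumerate}
\item[(a)] $M\cap R=\emptyset$,
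\item[(b)] $X=X_1\cup\dots\cup X_L$ is independent, and
\item[(c)] no vertex of $M$ has two neighbours in $X$.
\end{enumerate}
\end{definition}

We call $X_i$ the $i$th {\it layer}, and set $Y_i=N_M(X_i)$. By (c), the sets $Y_i$ are pairwise disjoint. The symbols $X_{\le i}$, $Y_{\le i}$, $Y_{<i}$ denote unions over the indicated indices.

\begin{definition}
The sets of classes that are {\it available} and {\it free} at layer $i$ are, respectively,
\[
\cA_i=\{R\}\cup A(Y_{<i})\qquad\text{and}\qquad \cF_i=\cA_i\setminus A(X_i).
\]
\end{definition}

The sets $Y_i$, $\cA_i$ and $\cF_i$ are determined by the state, and always refer to the current one.

\section{The Algorithm}\label{algs}

The following procedure receives a PIT $M$ and a class $R$ disjoint from it. All choices in it are arbitrary.

\medskip
\begin{algorithmic}[1]
\Function{Augment}{$M,R$}
\State $X_1,\ldots,X_L:=\emptyset$
\While{$M\cap R=\emptyset$}
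  \If{some $x\in X$ has no neighbour in $M$}
    \State {\bf Swap:} remove $x$ from its layer and set $M:=(M\setminus A(x))\cup\{x\}$
  \ElsIf{for some $i$, some $x\in X_i$ has $A(x)\notin\cA_i$}
    \State {\bf Prune:} remove $x$ from $X_i$
  \ElsIf{for some $i$, some $v$ with $A(v)\in\cF_i$ has no neighbour in $X_{\le i}\cup Y_{\le i}$}
    \State {\bf Insert:} remove each $x\in X$ for which $v$ has a neighbour in $\{x\}\cup N_M(x)$,
    \State \phantom{{\bf Insert:}} and then add $v$ to $X_i$
  \Else
    \State \Return the {\it stuck} state $(M,X_1,\ldots,X_L)$
  \EndIf
\EndWhile
\State \Return $M$
\EndFunction
\end{algorithmic}
\medskip

Only Swap changes $M$. It keeps $M$ a PIT, and $M$ continues to meet every class that it met before. A Swap with $x\in R$ ends the procedure, and we call it {\it final}.

\section{Analysis}\label{analysis}

\textsc{Augment} begins with a state. We check that it keeps one, and then show that a stuck state gives outcome (2).

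\begin{lemma}\label{valid}
Every operation other than a final Swap turns a state into a state.
\end{lemma}
\begin{proof}
This is clear for Prune. In a Swap, the vertex entering $M$ has no neighbour in $X$ by (b), so (c) is preserved. The other conditions are immediate.

Consider an Insert of $v$ into $X_i$. We have $v\notin M$, because a vertex of $M$ in a class of $\cA_i$ belongs to $Y_{<i}$ and so has a neighbour in $X_{\le i}$. If $v\in X$, then $N_M(v)\neq\emptyset$ because Swap does not apply, so $v$ is among the vertices removed. Hence the sets remain disjoint. After the removals, $v$ is not adjacent to any vertex of $X$ and has no common neighbour in $M$ with any of them, which gives (b) and (c). Finally $X_i\cup\{v\}$ is a PIT, since $A(v)\notin A(X_i)$.
\end{proof}

\begin{lemma}\label{stuck}
In a stuck state there is an index $i$ with $2\le i\le L$ and $|Y_i|\le|Y_{<i}|/k$. For any such $i$, the sets $\cB=\cF_i$ and $D=X_{\le i}\cup Y_{\le i}$ satisfy outcome (2) of Theorem~\ref{main}, with $D=V(K)$.
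\end{lemma}
\begin{proof}
Since Swap does not apply, every vertex of $X$ has a neighbour in $M$. By (c), it follows that $|X_j|\le|Y_j|$ for all $j$. Moreover $X_1\ne\emptyset$, as otherwise any vertex of $R$ could be inserted into $X_1$. Thus $|Y_1|\geq 1$. If there were no index $i$ as stated, we would have
\[
|M|\ge|Y_{\le L}|\ge(1+1/k)^{L-1}\ge m,
\]
which is impossible for a PIT that misses $R$.

Fix such an $i$. Since Insert does not apply, $D$ dominates $G_\cB$. Let $y=|Y_{<i}|\ge1$. Then $|\cA_i|=y+1$, so
\[
|\cB|-1\ge y-|X_i|\ge(1-1/k)y>0,\qquad |D|\le2|Y_{\le i}|\le2(1+1/k)y.
\]
Therefore
\[
|D|\le\Big(2+\frac4{k-1}\Big)(|\cB|-1)<(2+\epsilon)(|\cB|-1).
\]

Let $K=G[D]$ and $\cB_0=\{R\}\cup A(Y_{\le i})$, so that $\cB\subseteq\cB_0$. Since Prune does not apply, every vertex of $D$ lies in a class of $\cB_0$. The sets $X_{\le i}$ and $Y_{\le i}$ are independent, each vertex of the first has a neighbour in the second, and each vertex of the second has exactly one neighbour in the first. So the components of $K$ are stars, with centres $X_{\le i}$ and leaves $Y_{\le i}$. The leaves form an IT of $\cB_0\setminus\{R\}$. Hence $K$ is a constellation for $\cB_0$, and $|D\setminus V(K)|=0<\epsilon(|\cB|-1)$.
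\end{proof}

\section{Signatures}\label{sigs}

In place of the signature vector of~\cite{GH} we use one nonnegative integer.

\begin{definition}
The {\it signature} of a state is $\Phi=\sum_{j=1}^L(3r)^{L-j}\,|\cF_j|$.
\end{definition}

\begin{lemma}\label{drop}
Prune and non-final Swap do not increase $\Phi$, and Insert decreases it by at least~$1$.
\end{lemma}
\begin{proof}
A Prune or Swap of $x\in X_i$ adds no vertex to any $Y_j$; for Swap, this is because $x$ has no neighbour in $X$. So no $\cA_j$ gains a class, and the only way for a class to become free is for $A(x)$ to enter $\cF_i$. This does not happen, because $A(x)\notin\cA_i$ after the operation. For Prune, that was already so beforehand. For a non-final Swap, $A(x)\ne R$, and the only vertex of $M$ in $A(x)$ is now $x$, which lies in no $Y_j$.

Now consider an Insert of $v$ into $X_i$. As $v$ has no neighbour in $X_{\le i}\cup Y_{\le i}$, nothing is removed from the first $i$ layers. Thus $\cF_1,\ldots,\cF_{i-1}$ are unchanged, and $\cF_i$ loses the class $A(v)$. For $j>i$, a class can enter $\cF_j$ only if it contains
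\begin{itemize}
\item a vertex of $N_M(v)$, or
\item a vertex removed from $X_j$ because it is adjacent to $v$, or
\item a vertex removed from $X_j$ because it is adjacent to a vertex of $N_M(v)$.
\end{itemize}
There are at most $r-1$ vertices of each kind, by~\eqref{claw} applied to the PITs $M$ and $X_j$, together with (c) for the third kind. So $|\cF_j|$ grows by at most $3(r-1)<3r-1$, and the change in $\Phi$ is at most
\[
-(3r)^{L-i}+(3r-1)\sum_{j=i+1}^L(3r)^{L-j}=-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Start with $M=\emptyset$. While $M$ misses some class $R$, call \textsc{Augment}$(M,R)$. If the call returns a stuck state, output the sets $\cB$ and $D$ of Lemma~\ref{stuck} and stop. Otherwise it returns a larger PIT, with which we continue. After at most $m$ calls we have one of the two outcomes.

At the start of a call, $\cF_j=\{R\}$ for all $j$, so $\Phi<(3r)^L$. By Lemma~\ref{drop}, the call makes fewer than $(3r)^L$ Inserts. Each Swap or Prune removes a vertex from $X$, which is initially empty, and only Insert adds one. Hence the call makes fewer than $2(3r)^L$ operations. Each can be found and carried out in time $O(Ln^2)$, so the total time is $O(mLn^2(3r)^L)$. Since
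\[
(3r)^L\le(3r)^{k+1}\,m^{k\log_2(3r)},
\]
this is polynomial in $n$ for fixed $r$ and $\epsilon$. For $\epsilon\le1$ and $n\ge2$ it is $n^{O(\epsilon^{-1}\log(2r))}$.
\end{proof}

\section{Applications}\label{apps}

Every application of Theorem~\ref{main} in~\cite{GH} can use the algorithm above. We record two, following the deductions given there, to show the resulting running times.

\subsection{Bounded Degree}

\begin{corollary}
If $G$ has maximum degree $\Delta\geq1$ and every class has at least $2\Delta+1$ vertices, then an IT can be found in time $n^{O(\Delta\log(2\Delta))}$.
\end{corollary}
\begin{proof}
Take $r=\Delta+1$ and $\epsilon=1/\Delta$. Outcome (2) would give $(2\Delta+1)|\cB|\le\Delta|D|<(2\Delta+1)(|\cB|-1)$, which is impossible.
\end{proof}

\subsection{Hypergraph Matchings}

Let $r\ge2$, and let $H$ be a hypergraph on disjoint vertex sets $P$ and $Q$ in which every edge has one vertex in $P$ and $r-1$ in $Q$. For $S\subseteq P$, let $\tau(S)$ be the least size of a subset of $Q$ that meets every edge meeting $S$. We recover Annamalai's theorem~\cite{Ann} in the following form.

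\begin{corollary}
Let $0<\epsilon\le1$, and suppose that $\tau(S)>(2r-3+\epsilon)(|S|-1)$ for every nonempty $S\subseteq P$. Then a matching covering $P$ can be found in time $N^{O(\epsilon^{-1}r\log r)}$, where $N$ is the size of $H$.
\end{corollary}
\begin{proof}
Let $G$ be the graph on $E(H)$ in which two edges are adjacent when they share a vertex of $Q$. For each $p\in P$, let the edges containing $p$ form a class. These classes are nonempty, $G$ is $r$-claw-free, and an IT is a matching covering $P$. Run the algorithm with $2\epsilon/(2r-3)$ in place of $\epsilon$.

Suppose it returns $\cB$ and $D=V(K)$, and let $S\subseteq P$ correspond to $\cB$. A star of $K$ with $t\ge2$ vertices uses at most $1+(r-2)t\le(2r-3)t/2$ vertices of $Q$. As $D$ dominates $G_\cB$, we get $\tau(S)\le(2r-3)|D|/2<(2r-3+\epsilon)(|S|-1)$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{concrem}

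The algorithm never refers to $r$, which enters only in Lemma~\ref{drop}. Since every graph is $(m+1)$-claw-free with respect to a partition into $m$ classes, the algorithm reaches one of the two outcomes on an arbitrary graph in time $n^{O(\epsilon^{-1}\log n)}$, for $\epsilon\le1$. Graf and Haxell~\cite{GH} asked whether claw-freeness is needed for a polynomial bound. Our argument reduces the dependence of the exponent on $r$ to a logarithm, but it does not settle that question.

\end{document}
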